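\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Inst}{\operatorname{Inst}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sign}{\operatorname{sign}}

\title[Kato-Matsumoto for disentanglements and its converse]{The homotopical Kato-Matsumoto theorem for disentanglements and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\colon(\CC^n,S)\to(\CC^N,0)$, $0<n<N$, be a finite map germ whose instability locus has dimension at most $d$. We determine the dimensions of the cells needed to build a disentanglement of $f$ up to homotopy, with no hypothesis on the corank or on the multiple point spaces. The image of any perturbation of $f$ is $(\lfloor\frac{n-d}{N-n}\rfloor-1)$-connected. Conversely, if $d<n$, every finite complex with this connectivity and of dimension at most $\frac{n}{N-n}$ is a homotopy retract of a disentanglement of such a germ.\\

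\noindent MSC classification: 58K15, 58K60, 32S30.\\
Keywords: disentanglements, connectivity, homotopy type.
\end{abstract}

\maketitle

\section{Introduction}

If the critical locus of a function germ on $(\CC^{n+1},0)$ has dimension $d$, then its Milnor fibre is $(n-d-1)$-connected and has the homotopy type of a complex of dimension at most $n$. The connectivity is a theorem of Kato and Matsumoto \cite{KM}. One would like to have the same statement for parametrized singularities, and to know whether anything more is true.

For a finite map germ $f\colon(\CC^n,S)\to(\CC^N,0)$ with $n<N$, the part of the Milnor fibre is played by a \emph{disentanglement}, the image of a stable perturbation. The part of the critical locus is played by the instability locus $\Inst(f)$. For isolated instabilities of mono-germs, Mond \cite{Mond} showed that the disentanglement is a bouquet of $n$-spheres when $N=n+1$. Goryunov and Mond \cite{GM} computed its rational homology for all $N$ in corank one, and Houston \cite{Hou97} showed that in any corank it is a bouquet of spheres of varying dimensions. In \cite{Hou08} he extended this to a large class of multi-germs.

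Non-isolated instabilities were taken up by Pe\~nafort Sanchis and Zach \cite[Theorem 2.1]{PZ}. They located the rational homology of the disentanglements of mono-germs which have corank one and are dimensionally correct, meaning that their multiple point spaces have the expected dimensions. The strongest later result that we know of is due to Liu, Pe\~nafort Sanchis and Zach \cite{LPZ}. It allows any corank and unstable perturbations, and it concerns cohomology with complex coefficients. For $N>n+1$ it assumes that $f$ is dimensionally correct, or that the unfolding satisfies a variant of this condition. Neither paper controls the torsion, the fundamental group or the homotopy type.

We prove the homotopical statement for all finite multi-germs and all their one-parameter unfoldings. For $N=n+1$ the image is a hypersurface, and the connectivity is also within reach of the theory of homotopical depth \cite{HL}. For larger $N$ the image need not be a complete intersection. We then prove a converse. For $N=n+1$ and $d<n$, it says that \emph{every} $(n-d-1)$-connected finite complex of dimension at most $n$ is a homotopy retract of a disentanglement with $\dim\Inst(f)\le d$. So all the torsion, cup products and cohomology operations which are compatible with the Kato-Matsumoto bounds do occur. The closest results of this kind that we know of concern functions. They realize moment-angle complexes as Milnor fibres by a construction of Fern\'andez de Bobadilla, and compare their connectivity with the Kato-Matsumoto bound \cite{Suciu,IN}.

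The proofs use several ideas of others. The geometric resolution of the image comes from Vassiliev \cite{Vas} and Goryunov \cite{Gor}. The passage from alternating homology to homotopy types, and the use of base points to join different branches, are due to Houston \cite{Hou97,Hou08}. We estimate vanishing cycles by perversity as in \cite{LPZ}, but we do so on plain fibre products, which makes integer coefficients accessible. For the converse we use Vassiliev's method for spaces of polynomial maps, in the spirit of Mostovoy \cite{Mos}, and Gromov's composed sprays \cite{Gro}.

\section{Overview and results}

Fix integers $0<n<N$ and $0\le d\le n$, and put
\[
c=N-n,\qquad m=\Bigl\lfloor\frac{n-d}{c}\Bigr\rfloor,\qquad m'=\Bigl\lceil\frac{n-d}{c}\Bigr\rceil,
\]
\[
d_k=N-kc,\qquad q_k=d_k+k-1,\qquad b_k=d_k-d .
\]
Here $d_k$ is the expected dimension of the set of $k$-fold points. Note that $b_k\ge0$ if and only if $k\le m+1$.

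Let $f\colon(\CC^n,S)\to(\CC^N,0)$ be a finite germ with $r=|S|$ branches, and let $F=(f_t,t)$ be a one-parameter unfolding. We write $Z_t$ for the part of the image of $f_t$ in a closed Milnor ball, with $t\ne0$ small (see Section \ref{sec:fib}). When the maps $f_t$, $t\neq 0$, are stable or topologically stable, we call $F$ a \emph{stabilization} and $Z_t$ a \emph{disentanglement}. Let $\delta_k$ be the complex dimension of the set of points of $Z_t$ with at least $k$ distinct preimages, with $\delta_k=-\infty$ if there are none.

\begin{theorem}\label{thm:main}
Let $f$ be finite with $\dim\Inst(f)\le d$, and let $F$ be any one-parameter unfolding. Up to homotopy, $Z_t$ is obtained from a bouquet of $\binom{r-1}{m+1}$ spheres of dimension $m$ by attaching finitely many cells whose dimensions lie in the intervals
\[
J_k=\bigl[\,k-1+\max(0,b_k),\ k-1+\delta_k\,\bigr],\qquad k\ge2 .
\]
If $Z_t$ is a disentanglement, then all these dimensions are of the form
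\begin{equation}\label{eq:list}
q=q_k-s,\qquad 2\le k\le\lfloor N/c\rfloor,\quad 0\le s\le\min(d,d_k).
\end{equation}
\end{theorem}

For a mono-germ the initial bouquet is a point. The numbers $q_k=kn-(k-1)(N-1)$ are those of \cite{LPZ}. The general formula printed in \cite[Theorem 2.1]{PZ} is larger by one, but its proof and its case $N=n+1$ give $q_k$. In what follows, $(-1)$-connected means non-empty.

\begin{corollary}\label{cor:main}
In the situation of Theorem \ref{thm:main}:
\begin{enumerate}[\rm(i)]
\item $Z_t$ is $(m-1)$-connected. It is $(m'-1)$-connected if $r\le m+1$, and in particular for mono-germs.
\item A disentanglement of a mono-germ has no reduced homology outside the degrees \eqref{eq:list}, for any coefficient group.
\item If $d<c$, a disentanglement of a mono-germ is homotopy equivalent to a bouquet $\bigvee_k K_k$, where $K_k$ consists of a base point and of cells with dimensions in $[q_k-d,q_k]$.
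\end{enumerate}
\end{corollary}

No degree can be removed from the list \eqref{eq:list}.

\begin{theorem}\label{thm:sharp}
For each $q=q_k-s$ in \eqref{eq:list} there is a corank one germ $(\CC^n,S)\to(\CC^N,0)$, with $k-1$ branches and with instability locus of dimension $s$, having a disentanglement homotopy equivalent to $S^q$. If $s\ge1$, there is another such germ having a disentanglement homotopy equivalent to the cone of a map $S^q\to S^q$ of degree two.
\end{theorem}

For $N=n+1$ all degrees are reached with $k=2$, hence by mono-germs. To state the converse, call $K$ a \emph{homotopy retract} of $Z$ if there are maps $K\to Z\to K$ whose composite is homotopic to the identity.

\begin{theorem}\label{thm:converse}
Let $d<n$, and let $K_0$ be a non-empty finite simplicial complex of dimension at most $n/c$.
\begin{enumerate}[\rm(i)]
\item $K_0$ is a homotopy retract of a disentanglement of a finite multi-germ $f\colon(\CC^n,S)\to(\CC^N,0)$ with $\dim\Inst(f)\le d$ if and only if it is $(m-1)$-connected. The branches of $f$ can be taken to be immersions.
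\item Let $d\le n-2$. Then $K_0$ is a homotopy retract of a disentanglement of a finite mono-germ $f\colon(\CC^n,0)\to(\CC^N,0)$ with $\dim\Inst(f)\le d$ if and only if it is $(m'-1)$-connected. The germ can be taken of corank one.
\end{enumerate}
\end{theorem}

This theorem describes retracts; we do not classify the homotopy types of the disentanglements themselves. For $N=n+1$ the bound $n/c$ is the full range of Theorem \ref{thm:main}. For $N>n+1$, our only sharpness statement in degrees above $n/c$ is Theorem \ref{thm:sharp}. Two examples of surfaces in $\CC^3$ show what is missed by homology in characteristic zero.

\begin{example}\label{ex:RP2}
The folded umbrella $(x,y)\mapsto(x,y^2,xy^3)$ has corank one, is dimensionally correct, and is unstable along a line. The stable perturbation
\[
(x,y)\mapsto(x,y^2,xy^3-ty)
\]
identifies $(x,y)$ with $(x,-y)$ along the curve $\{xy^2=t\}\cong\CC^*$, and nowhere else. Its image is therefore homotopy equivalent to the cone of the squaring map of $\CC^*$, which is the real projective plane. This disentanglement is rationally acyclic, and it is not a bouquet of spheres.
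\end{example}

\begin{example}\label{ex:groups}
Every finitely presented group is the fundamental group of a disentanglement of a multi-germ $(\CC^2,S)\to(\CC^3,0)$ with $\dim\Inst(f)\le1$.

Write the group, which we assume non-trivial, as $\pi_1(K)$ for a connected simplicial $2$-complex on the vertices $1,\dots,r$. Two vertices at distance two can be joined by adding an edge and a triangle, so we may assume that $K$ contains all edges. Take $r$ generic planes $z=\alpha_ix+\beta_i+v_iu$. Let $Q(x)$ be the monic polynomial whose roots are the $x$-coordinates of the triple points which do not correspond to triangles of $K$, and consider the graphs
\[
z=\alpha_ix+\beta_i+v_iwQ(x)
\]
over the $(x,w)$-plane. They are pairwise disjoint over the roots of $Q$. Elsewhere they form a copy of the arrangement of planes. So they are in general position, any two meet in a punctured line, and their nerve is $K$. By van Kampen's theorem their union has fundamental group $\pi_1(K)$. Replacing $(x,w,z)$ by $(x/t,w/t,z/t^{1+\deg Q})$ exhibits this union as a disentanglement of the multi-germ with branches $z=v_iwx^{\deg Q}$, which is unstable along two lines.
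\end{example}

\section{Preliminaries}

\subsection{Unfoldings and stability}
An unfolding of $f$ is \emph{trivial} if it becomes $f\times\mathrm{id}$ after changes of coordinates in source and target which preserve the parameters. A germ is \emph{stable} if all its unfoldings are trivial. Allowing homeomorphisms as changes of coordinates gives topological stability. The points $y$ such that the multi-germ of a finite map $f$ at $f^{-1}(y)$ is not stable form the analytic set $\Inst(f)$.

Unfoldings of stable germs are stable. A multi-germ is stable if and only if its branches are stable and their analytic strata, the submanifolds of the target along which they are trivial, are in general position. For immersions these strata are the images. We refer to \cite{MN} for these facts.

\subsection{Multiple point spaces}

\begin{lemma}\label{lem:delta}
If $Z_t$ is a disentanglement, then $\delta_k\le d_k$ for all $k$.
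\end{lemma}

\begin{proof}
Let $x_1,\dots,x_k$ be distinct points with the same image under $f_t$. Unfold the multi-germ of $f_t$ by translating the branches at these $k$ points independently. Near $(x_1,\dots,x_k)$, the $k$-fold fibre product of the unfolding is a manifold of dimension $d_k+kN$. By topological triviality it is homeomorphic to the product of $\CC^{kN}$ with the $k$-fold fibre product of $f_t$. The latter therefore has dimension $d_k$ at this point.
\end{proof}

The usual multiple point spaces $D^k(f)$ are needed only for the converse. For a map of the form $(x,\eta)\mapsto(x,P(x,\eta))$ with $\eta\in\CC$, the space $D^k$ is defined by the divided differences of $P$ in $\eta$ of orders $1,\dots,k-1$. In general, $D^k(f)$ is the fibre over the parameter value $0$ of the space $D^k$ of any unfolding of $f$.

\begin{theorem}[Marar and Mond \cite{MM}; see \cite{Hou10} for multi-germs]\label{thm:MM}
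A finite map of corank at most one is stable if and only if each $D^k$ is empty or smooth of dimension $d_k$.
\end{theorem}

\subsection{Cell structures}
The following lemma is a relative form of two classical results, \cite[Proposition 4C.1]{Hat} and \cite{Wall}.

\begin{lemma}\label{lem:cells}
Let $(A',A)$ be a finite CW pair and let $p,h$ be integers. Suppose that one of the following holds.
\begin{enumerate}[\rm(i)]
\item $A$ and $A'$ are simply connected, $H_i(A',A;\ZZ)=0$ for $i<p$, and $H^i(A',A;\ZZ)=0$ for $i>h$.
\item The cells of $A'\setminus A$ have dimension at least $p$, one has $h\ge\max(3,p+1)$, and $H^i(A',A;\mathcal L)=0$ for all $i>h$ and all local systems $\mathcal L$ on $A'$.
\end{enumerate}
Then, up to homotopy relative to $A$, the space $A'$ is obtained from $A$ by attaching finitely many cells with dimensions in $[p,h]$.
\end{lemma}

\begin{proof}
(i) The relative homology vanishes outside $[p,h]$ and is free in degree $h$. The construction of \cite[Proposition 4C.1]{Hat} rests on the relative Hurewicz theorem, and it can be started from $A$ in place of a point. It uses an $i$-cell for each cyclic summand of $H_i(A',A)$, and an $(i+1)$-cell for each finite cyclic summand.

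(ii) We may assume that $A'$ is connected. Let $A''$ be the union of $A$ and the $(h-1)$-skeleton. It has the same fundamental group $\pi$ as $A'$. The chains of $(A',A'')$ with coefficients in $\ZZ\pi$ form a finite free complex in degrees $\ge h$, which has no cohomology above degree $h$ for any coefficient module. Splitting off the differentials from the top down shows that its homology is a single stably free module in degree $h$. This module becomes free after we wedge $A''$ with some $(h-1)$-spheres, mapped to a point of $A'$. By the Hurewicz theorem we can attach $h$-cells along a basis. The resulting complex is equivalent to $A'$ by Whitehead's theorem.
\end{proof}

\section{Milnor fibrations and disentanglements}

\subsection{The fibration theorems}\label{sec:fib}
The image $(Z,0)\subset(\CC^N\times\CC,0)$ of $F$ is analytic. By \cite{Le}, the function $t$ has a Milnor fibration on it, with fibre
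\[
Z_t=Z\cap(B_\varepsilon\times\{t\}),\qquad 0<|t|\ll\varepsilon\ll1 .
\]
If $F$ is weighted homogeneous with positive weights, then rescaling shows that $Z_t$ is homotopy equivalent to the whole affine image of $f_1$. This was used in Examples \ref{ex:RP2} and \ref{ex:groups}.

The source $X=f_t^{-1}(B_\varepsilon)$ is a disjoint union of pieces $X_i$, $i\in S$, and each $X_i$ is contractible. Indeed, $|f|^2$ is real analytic with an isolated zero at $i$, so its sublevel set at $\varepsilon^2$ is a cone. As $\varepsilon^2$ is a regular value, this sublevel set is diffeomorphic to $X_i$ for small $t$.

For the converse we shall need L\^e's attaching theorem on a singular space.

\begin{theorem}[\cite{Le,Tib}; see also \cite{LNS}]\label{thm:Le}
Let $t$ be a holomorphic function on a Whitney stratified analytic germ $(Z,0)$, with Milnor fibre $Z_t$, and let $\ell$ be a generic linear form on the ambient space. Then $\ell|_{Z_t}$ has finitely many stratified critical points, none of them on $\{\ell=0\}$. Up to homotopy, $Z_t$ is obtained from $Z_t\cap\{\ell=0\}$ by attaching the cones over the local Milnor fibres of $\ell|_{Z_t}$ at these points.
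\end{theorem}

\subsection{Induced deformations of fibre products}
Let
\[
W^k=\{(x_1,\dots,x_k)\in X^k: f_t(x_1)=\dots=f_t(x_k)\},
\]
and let $\Delta^k\subset W^k$ be the subset where two coordinates agree. The space $W^k$ is the disjoint union of the pieces $W_\alpha=W^k\cap\prod_jX_{\alpha_j}$, for $\alpha\in S^k$.

\begin{lemma}\label{lem:W}
If $k\le m+1$, then $W_\alpha$ is non-empty and $\tilde H_i(W_\alpha;\ZZ)=0$ for $i<b_k$.
\end{lemma}

\begin{proof}
The homology is finitely generated, so it suffices to treat cohomology with coefficients in an arbitrary field. We use three standard facts about a constructible complex $\mathcal F\in{}^pD^{\ge j}$, for the middle perversity \cite[Chapter 6]{Sch}:
\begin{enumerate}[(a)]
\item its restriction to the zero set of a function lies in ${}^pD^{\ge j-1}$;
\item its vanishing cycle complex $\phi_t\mathcal F$, the cone of $\mathcal F|_{t=0}\to\psi_t\mathcal F$, lies in ${}^pD^{\ge j-1}$;
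\item if its support has dimension at most $d$, then its stalk cohomology vanishes in degrees below $j-d$.
\end{enumerate}
Let $\mathcal W$ be the germ at $\alpha$ of the $k$-fold fibre product of $F$. It is the zero set of $(k-1)N$ functions on a manifold of dimension $kn+1$. Whatever its actual dimension is, its constant sheaf lies in ${}^pD^{\ge d_k+1}$ by (a). By (b), the vanishing cycles of $t$ lie in ${}^pD^{\ge d_k}$.

The unfolding $F$ is locally trivial away from $\Inst(f)$. So the vanishing cycles are supported on the preimage of $\Inst(f)$ under the finite map $\mathcal W\to\CC^N\times\CC$. By (c), their stalk at $\alpha$ vanishes in degrees below $d_k-d=b_k$. Vanishing cycles commute with finite direct images, so this stalk is the reduced cohomology of $W_\alpha$. Its vanishing in degree $-1$ says that $W_\alpha\neq\emptyset$.
\end{proof}

By \cite{Har} we may triangulate $X$ and $Z_t$ so that $f_t$ is simplicial. Then $(W^k,\Delta^k)$ is a CW pair, whose cells are the $k$-tuples of simplices lying over one simplex of $Z_t$. The symmetric group $\mathfrak S_k$ permutes the cells outside $\Delta^k$ freely.

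For $2\le k\le m+1$ and each subset $I\subset S$ with $k$ elements, choose an ordering $\alpha$ of $I$ and a vertex $w_I\in W_\alpha$. Let $\Delta^k_+$ be the union of $\Delta^k$ with the $\mathfrak S_k$-orbits of these vertices.

\begin{lemma}\label{lem:pair}
For $2\le k\le m+1$ and $i<b_k$ we have $H_i(W^k,\Delta^k_+;\ZZ)=0$.
\end{lemma}

\begin{proof}
If the entries of $\alpha$ are distinct, then $W_\alpha\cap\Delta^k_+$ is a point, and Lemma \ref{lem:W} applies. Otherwise it is the union of the sets $\{x_i=x_j\}$ with $\alpha_i=\alpha_j$, $i\ne j$. Every intersection of some of these sets is a space $W_\beta$ with fewer indices, so it is non-empty and has no reduced homology below degree $b_k$. By Mayer-Vietoris and induction on the number of sets, the same holds for their union. The claim follows from the exact sequence of the pair.
\end{proof}

\section{Alternating homology and cells}

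\subsection{The resolution of the image}
Let $R$ be the space of probability measures on $X$ which are supported in a single fibre of $f_t$, with the weak topology. Let $R_k\subset R$ consist of the measures supported on at most $k$ points. Thus $R_1=X$, and $R_k=R$ for large $k$.

These spaces are finite CW complexes. For each open simplex $\sigma$ of $Z_t$ and each set of $k$ open simplices over it, there is a cell of $R_k\setminus R_{k-1}$, which is the product of $\sigma$ and an open $(k-1)$-simplex. The fibres of the projection $R\to Z_t$ are closed simplices. Hence this projection is a homotopy equivalence, by Smale's Vietoris theorem \cite{Sma}.

The measures supported on the entries of $w_I$ form a simplex $\sigma_I\subset R$ of dimension $|I|-1$. Put
\[
R_{k-1}^+=R_{k-1}\cup\bigcup_{|I|=k}\sigma_I\quad(2\le k\le m+1),\qquad R_{k-1}^+=R_{k-1}\quad(k>m+1).
\]

\begin{lemma}\label{lem:layers}
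For $k\ge2$ we have:
\begin{enumerate}[\rm(i)]
\item $H_i(R_k,R_{k-1}^+;\ZZ)=0$ for $i<k-1+\max(0,b_k)$;
\item $H^i(R_k,R_{k-1}^+;\mathcal L)=0$ for $i>k-1+\delta_k$ and every local system $\mathcal L$ on $R_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The relative cells have dimension at least $k-1$, so we may assume $b_k>0$. The description of the cells gives an isomorphism of chain complexes
\[
C_{\bullet+k-1}(R_k,R_{k-1}^+)\cong C_\bullet(W^k,\Delta^k_+)\otimes_{\ZZ\mathfrak S_k}\sign .
\]
The complex $C_\bullet(W^k,\Delta^k_+)$ consists of free $\ZZ\mathfrak S_k$-modules, and it is exact below degree $b_k$ by Lemma \ref{lem:pair}. It is therefore split exact in that range, and it stays so after tensoring.

(ii) If $\delta_k\le0$, all relative cells have dimension $k-1$. Otherwise $i>k$, and we may replace $R^+_{k-1}$ by $R_{k-1}$. The construction of $R_k$ and the system $\mathcal L$ extend over a slightly larger open ball. Let $\mathcal L'$ be the extension by zero of the restriction of $\mathcal L$ to $R_k\setminus R_{k-1}$.

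The fibres of $R_k\setminus R_{k-1}$ over the ball are disjoint unions of open $(k-1)$-simplices. So the derived direct image of $\mathcal L'$ is a single sheaf $\mathcal G$, placed in degree $k-1$, with support of dimension at most $\delta_k$. It is locally constant on the strata of any complex analytic stratification over whose strata $f_t$ is a covering. On a Stein manifold, such a weakly constructible sheaf has no cohomology above the dimension of its support \cite[Theorem 10.3.8]{KS}. Passing to the limit over the open balls containing $B_\varepsilon$ gives the claim.
\end{proof}

\begin{proposition}\label{prop:layers}
Up to homotopy, $R_k$ is obtained from $R^+_{k-1}$ by attaching finitely many cells with dimensions in $J_k$. If $m\ge2$, then $R$ is simply connected.
\end{proposition}

\begin{proof}
Suppose first that $b_k\le0$. If $\delta_k\le0$ there is nothing to prove. If $\delta_k\ge1$, Lemmas \ref{lem:layers} and \ref{lem:cells}(ii) apply unless $k=2$ and $\delta_2=1$. In that case the $3$-cells of $R_2\setminus R_1$ correspond to the triangles of the complex curve $(W^2\setminus\Delta^2)/\mathfrak S_2$. Each edge lies in at most two triangles, and by the maximum principle every one-dimensional irreducible component reaches the boundary of the ball. So the triangles can be collapsed one after another, starting from boundary edges. The corresponding collapses of $R_2$ remove all the relative $3$-cells and leave $R_1^+$ untouched.

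Next let $k=2$ and $b_2\ge1$. The set $R_2\setminus R_1^+$ splits into parts indexed by the unordered pairs $\alpha=(i,j)$. The part indexed by $\alpha$ is attached to the contractible space $A_\alpha=X_i\cup\sigma_{\{i,j\}}\cup X_j$, or to $A_\alpha=X_i$ if $i=j$. Let $A'_\alpha$ be its union with $A_\alpha$. The relative $1$-cells are the segments of measures belonging to vertices of $W_\alpha$. As $W_\alpha$ is connected and meets $\Delta_+^2$, each segment can be slid into $A_\alpha$ while its end points stay in $A_\alpha$. Hence $A'_\alpha$ is simply connected. The homology and cohomology of $(A'_\alpha,A_\alpha)$ are direct summands of those of $(R_2,R_1^+)$, so Lemma \ref{lem:cells}(i) applies to each part.

The same sliding shows that $\pi_1(R_2)$ is generated by loops in $R_1^+$, which has the homotopy type of the complete graph on $S$. If $m\ge2$, then $b_2\ge1$, and the boundary of each triangle $\sigma_I$ slides to the corresponding triangle of this graph. Thus $R_2^+$ is simply connected. All later cells have dimension at least two, so all later stages are simply connected too. Finally, if $k\ge3$ and $b_k\ge1$, then $m\ge2$, and Lemma \ref{lem:cells}(i) applies to $(R_k,R_{k-1}^+)$.
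\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}
Replace each $X_i$ by a point, and apply Proposition \ref{prop:layers} for $k=2,3,\dots$, making the attaching maps cellular at each step. We obtain a finite CW complex $Y\simeq Z_t$ with cells of two kinds. There is one cell of dimension $|I|-1$ for each non-empty $I\subset S$ with $|I|\le m+1$. The cells of the second kind have dimensions in the intervals $J_k$. These dimensions are at least $m'$, because
\begin{equation}\label{eq:low}
k-1+\max(0,b_k)\ \ge\ k-1+\frac{b_k}{c}\ =\ \frac{n-d}{c}.
\end{equation}

We claim that $Y$ is $(m-1)$-connected. If $m\ge1$, then $R_1^+$ is connected, and hence so is $R$. If $m\ge2$, then $R$ is simply connected, and it remains to consider homology. Let $T_k$ be the $(k-1)$-skeleton of the full simplex on $S$. Pushing measures forward along $X\to S$ gives compatible maps $R_k\to T_k$. For $2\le k\le m+1$, the pair $(R_{k-1}^+,R_{k-1})$ maps to $(T_k,T_{k-1})$ by a homology isomorphism. Therefore
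\[
H_i(R_k,R_{k-1})\longrightarrow H_i(T_k,T_{k-1})
\]
is onto, with kernel isomorphic to $H_i(R_k,R_{k-1}^+)$. This kernel vanishes for $i<m$, by Lemma \ref{lem:layers} and \eqref{eq:low}. By the five lemma, $\tilde H_i(R_{m+1})\cong\tilde H_i(T_{m+1})=0$ for $i<m$. The cells of $R\setminus R_{m+1}$ have dimension greater than $m$, and the claim follows.

The $m$-skeleton of $Y$ is now $(m-1)$-connected, so it is homotopy equivalent to a bouquet of $m$-spheres. Its cells of the first kind correspond to those of $T_{m+1}$, which is a bouquet of $\binom{r-1}{m+1}$ spheres. By Euler characteristic, the $m$-skeleton has that many spheres, plus one for each $m$-cell of the second kind. Regarding these last spheres as trivially attached cells, we get the first assertion of the theorem. The second follows from Lemma \ref{lem:delta}, since $k-1+\max(0,b_k)=q_k-\min(d,d_k)$.

Parts (i) and (ii) of the corollary follow from the theorem and \eqref{eq:low}. In (iii), the only cell of the first kind is the base point. The cells added at a stage $j<k$ have dimension at least $q_j-d\ge q_k+c-1-d\ge q_k$. The cells added at stage $k$ are attached to the $(q_k-1)$-skeleton. Together with the base point they therefore form a subcomplex $K_k$, and $Y=\bigvee_kK_k$.\qed

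\subsection{The first example again: proof of Theorem \ref{thm:sharp}}
Put $j=d_k-s$, and take coordinates
\[
x\in\CC^s,\quad w\in\CC^j,\quad u\in\CC,\quad v\in\CC^{c-1},\quad z,z_1,\dots,z_{k-2}\in\CC^c
\]
on $\CC^N$. Let $g=u+\sum w_i^2$ for the first germ and $g=x_1u+\sum w_i^2$ for the second. Put $h=(g-t,v)-z_1-\dots-z_{k-2}$. As branches we take the $k-2$ linear spaces $\{z_i=0\}$ and the fold map given by
\[
u=y^2,\qquad z=y\,h ,
\]
whose source coordinates are $y,x,w,v$ and the $z_i$. This unfolding is weighted homogeneous with positive weights.

The double points of the fold lie over $\{h=z=0\}$, and its singular points lie over $\{h=z=u=0\}$. If not all of the equations $z_i=0$ are imposed, then $h$ can be used as a coordinate in place of one of the remaining $z_i$. So stability can fail only on the intersection of all the linear branches, and it fails there exactly where $g-t=0$ or $g-t=u=0$ is not a regular system of equations and $v=z=0$. This does not happen for $t\ne0$. For $t=0$ it happens precisely along the $x$-space $\CC^s$.

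The same change of coordinates shows that the intersection of any proper subfamily of the $k-1$ images is a weighted cone, hence contractible. Thus $Z_t$ is the $(k-2)$-fold suspension of the intersection $Z'$ of all of them. The space $Z'$ is obtained from an affine space by identifying $y$ with $-y$ along $D=\{g|_{u=y^2}=t,\ v=0\}$. So it is homotopy equivalent to the cone of $D\to D/\pm$.

For the first germ, $D\simeq S^j$ and $D/\pm$ is an affine space, so $Z'\simeq S^{j+1}$. For the second, the join theorem \cite{Oka} identifies $D\to D/\pm$ with the join of the squaring map of Example \ref{ex:RP2} and the identity of $S^{j-1}$. This is a map of degree two of $S^{j+1}$. As $j+1+k-2=q$, the theorem follows.\qed

\section{The converse}

The conditions in Theorem \ref{thm:converse} are necessary by Corollary \ref{cor:main}(i). To show that they are sufficient, we construct examples with a large source dimension and then cut them down.

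\subsection{Hyperplane sections}

\begin{proposition}\label{prop:slice}
Let $f\colon(\CC^{n+1},S)\to(\CC^{N+1},0)$ be finite, of corank at most one, with $\dim\Inst(f)\le d+1$. Let $F$ be an unfolding with $f_t$ stable for $t\neq0$. A generic hyperplane section of $F$ is an unfolding of a germ $f'\colon(\CC^n,S)\to(\CC^N,0)$ of the same corank, with $\dim\Inst(f')\le d$ and with $f'_t$ stable for $t\ne0$. The pair of disentanglements $(Z_t,Z'_t)$ is $\lfloor n/c\rfloor$-connected.
\end{proposition}

\begin{proof}
Choose a Whitney stratification of the image $Z$ of $F$ such that $Z\cap\{t=0\}$ is a union of strata and the finite maps $D^k(F)\to Z$ are coverings over each stratum. Let $\ell$ be a generic linear form on $\CC^{N+1}\times\CC$. As $df\neq0$ at the points of $S$, the functions $\ell\circ F$ and $t$ are independent there. So $F$ restricts to an unfolding $F'$ over $\{\ell=0\}$.

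Suppose that $f_t$ is stable at $y$, and that $y$ is not a stratified critical point of $\ell$ on the image of $f_t$. Then $\ell$ is a submersion on each $D^k(f_t)$ at the points over $y$. By Theorem \ref{thm:MM}, the section of $f_t$ by $\{\ell=\ell(y)\}$ is stable at $y$. For $t\ne0$ this shows that $f'_t$ is stable, by Theorem \ref{thm:Le}. For $t=0$ it gives $\Inst(f')\subset(\Inst(f)\cap\{\ell=0\})\cup\{0\}$, which has dimension at most $d$.

Now let $y$ be one of the finitely many critical points of $\ell|_{Z_t}$. Near $y$, the map $f_t$ is an unfolding, with parameter $\ell-\ell(y)$, of a finite multi-germ from $\CC^n$ to $\CC^N$ which is stable away from $y$. By Corollary \ref{cor:main}(i) with $d=0$, the local Milnor fibre of $\ell|_{Z_t}$ at $y$ is $(\lfloor n/c\rfloor-1)$-connected. The last assertion now follows from Theorem \ref{thm:Le}.
\end{proof}

\subsection{Polynomial maps avoiding an arrangement}
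Let $d<n$, and let $K_0$ be an $(m-1)$-connected complex with vertices $1,\dots,r$. Let $K$ be obtained from $K_0$ by adding all simplices of dimension at most $m$ on these vertices. By connectivity there is a retraction $K\to K_0$. Put $l=n-d-1$ and $V=(\CC^c)^r$, and let
\[
\Gamma=\bigcup_{\sigma\notin K}\{p\in V: p_i=p_j\text{ for all }i,j\in\sigma\},\qquad U=V\setminus\Gamma,
\]
where $\sigma$ runs over the non-empty sets of vertices which are not simplices. Each of these has at least $m+2$ elements, so
\begin{equation}\label{eq:codim}
\operatorname{codim}\Gamma\ge(m+1)c\ge l+2 .
\end{equation}
A map with values in $V$ avoids $\Gamma$ exactly when the nerve of the graphs of its $r$ components is contained in $K$.

Choose distinct unit vectors $\xi_1,\dots,\xi_r\in\CC^c$. For $\tau\in K\cup\{\emptyset\}$ put
\begin{align*}
C&=\bigl\{(s_1\xi_1,\dots,s_r\xi_r): s\in[0,1]^r,\ \{i:s_i<1\}\in K\cup\{\emptyset\}\bigr\},\\
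C_\tau&=\{p\in C:p_i=0\text{ for all }i\in\tau\}.
\end{align*}
Two coordinates of a point of $C$ agree only if both vanish, so $C\subset U$. Each $C_\tau$ is star-shaped. The cubical complex $C$ is a cone over $\bigcup_iC_{\{i\}}$, with apex $s=(1,\dots,1)$.

Fix $D\ge r+2$. Choose a generic homogeneous map $a\colon\CC^l\to V$ of degree $D$, with $a=0$ if $l=0$, and a generic vector $v\in V$. By Sard's theorem and homogeneity:
\begin{equation}\label{eq:gp}
\parbox{0.85\textwidth}{for each $u\in\CC$, the graphs of the maps $y\mapsto a_i(y)+uv_i$ are in general position, except over $y=0$ when $u=0$.}
\end{equation}
Since $m'c>l$, at most $m'$ of these graphs meet over any $(y,u)\ne(0,0)$. As $m'\le m+1$, it follows that $a(y)+uv\notin\Gamma$ for such $(y,u)$. By homogeneity there is a constant $\gamma>0$ with
\begin{equation}\label{eq:dist}
\dist(a(y)+uv,\Gamma)\ge\gamma\,(|y|^D+|u|).
\end{equation}

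Let $\cP$ be the affine space of polynomial maps $h\colon\CC^l\to V$ with $\deg(h-a)<D$. By \eqref{eq:dist}, the variety $\mathcal I=\{(h,y):h(y)\in\Gamma\}$ is proper over $\cP$, hence finite. Its image $\Sigma\subset\cP$ is closed, and has codimension at least two by \eqref{eq:codim}. Thus $\cU=\cP\setminus\Sigma$ is the set of maps in $\cP$ which avoid $\Gamma$.

\begin{lemma}\label{lem:lift}
There is a continuous map $\beta\colon C\to\cU$ such that $\beta(p)(0)\in C_\tau$ whenever $p\in C_\tau$.
\end{lemma}

\begin{proof}
Write $\cP=V\times\CC^\mu$, where the first projection is $\pi(h)=h(0)$. Put $E_\tau=\cU\cap\pi^{-1}(C_\tau)$ and $E=E_\emptyset$. We first show that the pairs $(E,E_\tau)$ are $r$-connected. Throughout we work over $U$, where all points of $\mathcal I$ have $y\ne0$.

Let $\mathcal I_j$ be the space of pairs consisting of a map $h$ and a subset of $h^{-1}(\Gamma)$ with $j$ elements. Let $B_j$ be the space of $j$-element subsets of $\CC^l\setminus\{0\}$ whose points are labelled by elements of $\Gamma$. A polynomial of degree less than $D$ can take arbitrary values at $D$ points. So for $j\le D-1$, evaluation makes $\mathcal I_j$ a bundle of affine spaces of rank $\mu-j\dim V$ over $U\times B_j$. By \eqref{eq:codim}, the fibres of $\mathcal I_j\to U$ have dimension at most $\mu-2j$.

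In particular $\Sigma$ has codimension at least two in each fibre of $\pi$. A piecewise linear map from a polyhedron of dimension at most two to $C_\tau\times\CC^\mu$ therefore misses $\Sigma$ after a small generic translation in $\CC^\mu$. As $C_\tau$ is contractible, $E_\tau$ is non-empty and simply connected.

Let $\Lambda^j$ be the direct image with proper supports, on $U\times\CC^\mu$, of the sign local system of $\mathcal I_j$. Equivalently, it is the sheaf of locally constant alternating integer functions on the $j$-fold fibre product of $\mathcal I\to\cP$. Let $\Lambda^0$ be the constant sheaf, and let $\ZZ_\cU$ be the constant sheaf on $\cU$ extended by zero. The simplicial coboundary gives a sequence
\[
0\to\ZZ_\cU\to\Lambda^0\to\Lambda^1\to\dots\to\Lambda^{D-2}\to\Lambda'\to0,
\]
where $\Lambda'\subset\Lambda^{D-1}$ is the image of the last coboundary. It is exact, since over a point of $\Sigma$ it is a truncation of the augmented cochain complex of a simplex.

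By the bundle description, the sheaves $R^i\pi_!\Lambda^j$ are constant on $U$ for $j\le D-2$. By the dimension bound, $R^i\pi_!\Lambda'=0$ for $i>2\mu-4(D-1)$. As $\Lambda'$ stands in position $D-1$, the sheaves
\[
\mathcal H_q=R^{2\mu-q}\pi_!\ZZ_\cU
\]
are locally constant for $q<3(D-1)$. By Poincar\'e duality their stalks are the homology groups of the fibres of $\cU\to U$.

Since $E_\tau$ is open in $C_\tau\times\CC^\mu$, Verdier duality and the projection formula give a spectral sequence $H_p(C_\tau;\mathcal H_q)\Rightarrow H_{p+q}(E_\tau)$, natural for inclusions of subpolyhedra. Here $H_p(C_\tau;\mathcal H)$ means $H^{-p}(C_\tau;\omega\otimes^L\mathcal H)$, with $\omega$ the dualizing complex. It vanishes for $p<0$, and it is ordinary homology when $\mathcal H$ is locally constant. Hence the inclusion of a fibre in $E_\tau$, and likewise in $E$, is a homology isomorphism in degrees below $3(D-1)$. By the Hurewicz theorem, $(E,E_\tau)$ is $r$-connected.

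We now construct $\beta\colon C\to E$. Send the apex anywhere, and proceed by induction over the cubes of $\bigcup_iC_{\{i\}}$. Given such a cube, let $\tau$ be the set of coordinates vanishing on it. The map is already defined on the cone over its boundary, and it sends that boundary into $E_\tau$. This is an element of a group $\pi_j(E,E_\tau)$ with $j\le r$, which vanishes. So the map extends over the cube with values in $E_\tau$, and over the cone on the cube with values in $E$.
\end{proof}

\begin{lemma}\label{lem:spray}
There are a dominant polynomial map $\Phi\colon\CC^L\to\cU$ and a continuous map $\chi\colon C\to\CC^L$ with $\Phi\circ\chi=\beta$.
\end{lemma}

\begin{proof}
This is Gromov's argument \cite{Gro}. Let $\zeta$ be a direction in $\cP$, and let $\varphi$ be a polynomial on $\cP$ which vanishes on $\Sigma$ and is invariant under translation along $\zeta$. For $w\in\CC$, the \emph{shear} $h\mapsto h+w\varphi(h)\zeta$ is an automorphism of $\cP$ which fixes $\Sigma$ pointwise, so it preserves $\cU$. Given $h\in\cU$, for generic $\zeta$ the set $\Sigma+\CC\zeta$ is closed and misses $h$, because $\operatorname{codim}\Sigma\ge2$. We can then choose $\varphi$ with $\varphi(h)\ne0$.

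As $C$ is contractible, there is a homotopy in $\cU$ from a constant map $h_0$ to $\beta$. Composing finitely many families of shears gives a polynomial map $\Theta\colon\cU\times\CC^{L'}\to\cU$ such that $\Theta(h,0)=h$ and $\Theta(h,\cdot)$ is a submersion at $0$, for all $h$ in the compact image of the homotopy. By the implicit function theorem, for these $h$ and all $h'$ uniformly close to $h$, the equation $\Theta(h,w)=h'$ has a solution $w$ depending continuously on $(h,h')$. Divide the homotopy into $j$ sufficiently small steps, and put
\[
\Phi(w_1,\dots,w_j)=\Theta(\cdots\Theta(\Theta(h_0,w_1),w_2)\cdots,w_j).
\]
Solving the equation at each step gives $\chi$. The map $\Phi$ is dominant because it is a submersion at $0$.
\end{proof}

\begin{proposition}\label{prop:model}
There are a polynomial map
\[
G(y,u,x,t)=a(y)+uv+t\,G^1(y,x,t)\in V,\qquad x\in\CC^L,
\]
a polynomial $Q(x,t)$ with $Q(x,0)\not\equiv0$, and constants $M_0,\gamma_0>0$ with the following properties.
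\begin{enumerate}[\rm(i)]
\item $G_i(0,0,t\chi(p),t)=0$ for all $p\in C_{\{i\}}$.
\item If $0<|t|\le1$, $|x|,|y|,|u|\le1$, and $u=wQ(x,t)$ with $|w|\le1/|t|$, then
\[
\dist(G(y,u,x,t),\Gamma)\ge\gamma_0(|t|+|y|+|u|)^{M_0}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Regard $v$ as a constant map, hence as a direction in $\cP$. Choose a polynomial $\varphi\ne0$ on $\cP$ which vanishes on $\Sigma$ and is invariant along $v$. Then $\varphi\circ\Phi\neq0$, and we let $Q(x,t)$ be its homogenization. For an integer $\nu>\deg\Phi$ put
\[
G=t^{D\nu}\,\Phi(x/t)(y/t^\nu)+uv .
\]
The terms of $\Phi(x)(y)-a(y)$ have degree less than $D$ in $y$ and less than $\nu$ in $x$. So $G$ has the stated form. Property (i) follows from Lemmas \ref{lem:lift} and \ref{lem:spray}.

If $t\ne0$ and $u=wQ(x,t)$, then $t^{-D\nu}G$ is a value of a map obtained from $\Phi(x/t)$ by a shear along $v$. Hence $G\notin\Gamma$. By the Nullstellensatz in the variables $(y,w,x,t)$, for each $\sigma\notin K$ a power of $t$ lies in the ideal generated by the components of the $G_i-G_j$, $i,j\in\sigma$. On the region in (ii), the coefficients in such an identity are bounded by a constant times a power of $1/|t|$. This gives $\dist(G,\Gamma)\ge\gamma_1|t|^{M_1}$ for some $\gamma_1,M_1>0$. On the other hand, \eqref{eq:dist} gives
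\[
\dist(G,\Gamma)\ge\gamma(|y|^D+|u|)-\gamma_2|t|
\]
for some $\gamma_2>0$. We obtain (ii) by using the second estimate where $\gamma(|y|^D+|u|)\ge2\gamma_2|t|$, and the first one elsewhere.
\end{proof}

\subsection{Proof of Theorem \ref{thm:converse}}
It suffices to find a germ of the required kind, with source dimension $n_1\geq n$ and target dimension $n_1+c$, whose instability locus has dimension at most $n_1-(l+1)$, and which has a stable perturbation whose image has $K_0$ as a homotopy retract. Indeed, we can then apply Proposition \ref{prop:slice} $n_1-n$ times. Since $\dim K_0\le\lfloor n/c\rfloor$, the map from $K_0$ deforms into the hyperplane section at each step, and the map back to $K_0$ restricts to the section. The final instability locus has dimension at most $n-(l+1)=d$. We can always arrange $n_1\ge n$ by adding unused variables to $x$.

Fix an integer $M>\max(M_0,D)$. Think of the points of $K$ as probability measures on $\{1,\dots,r\}$, and put
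\[
R_C=\bigcup_{\tau\in K}C_\tau\times\tau\ \subset\ C\times K .
\]
The projection $R_C\to K$ is a homotopy equivalence, since its fibres $C_\tau$ are contractible.

\medskip
\emph{Multi-germs.} Take $r$ immersed branches, namely the graphs
\[
z=G_i(y,wQ(x,t),x,t)+t^M\lambda_i,\qquad i=1,\dots,r,
\]
over the space with coordinates $(y,x,w,\lambda)$, where $\lambda\in V$. For $t\ne0$ the variables $\lambda_i$ put the branches in general position, so $f_t$ is stable. By \eqref{eq:gp}, the germ $f_0$ is stable except over $\{y=0,\ wQ(x,0)=0\}$, a set of codimension $l+1$ in the source.

By Proposition \ref{prop:model}(ii), for small $t$ the branches through any point of $Z_t$ span a simplex of $K$. So pushing measures forward to $\{1,\dots,r\}$ defines a map $R\to K$, where $R\simeq Z_t$ is the resolution of Section 5.1. Send $p\in C_{\{i\}}$ to the point $(0,t\chi(p),0,0)$ of the $i$-th branch. By Proposition \ref{prop:model}(i), its image under $f_t$ does not depend on $i$, and for small $t$ it lies in the Milnor ball. We obtain a map $R_C\to R$ whose composite with $R\to K$ is the projection. Thus $K$, and with it $K_0$, is a homotopy retract of $Z_t$. This proves (i).

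\medskip
\emph{Mono-germs.} Now $l\ge1$ and $K_0$ is $(m'-1)$-connected. We shall reproduce the $r$ graphs, up to a small error, as sheets of a single map. Write $y=(y_1,y')$. Choose pairwise coprime integers $\nu_0<\dots<\nu_c$ with $\nu_0>r(M+1)$. Choose polynomials $P_0,\dots,P_c$ of these degrees in $(\eta,y',u)$, with coefficients polynomial in $(x,t)$, such that:
\begin{enumerate}[(a)]
\item their leading forms are generic and independent of $(x,t)$;
\item for $i=1,\dots,r$, the $M$-jet of $(P_0,\dots,P_c)$ at $(i,0,0)$ is that of
\[
\bigl(\eta-i,\ G_i((\eta-i,y'),u,x,t)\bigr);
\]
\item for $t=0$ they do not depend on $x$, and their only common zeros on the $\eta$-axis are $1,\dots,r$.
\end{enumerate}
We achieve (b), and the first half of (c), by Hermite interpolation with terms of degree less than $r(M+1)$, depending linearly on the data. The second half of (c) is then achieved by adding a generic constant multiple of $\prod_i(\eta-i)^{M+1}$ to $P_1$. With new variables $\lambda_{jk}$, put $\tilde P_j=P_j+t^M\sum_{k<\nu_0}\lambda_{jk}\eta^k$, and define
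\[
f_t(\eta,y',x,w,\lambda)=\Bigl(y',x,w,\lambda,\ \Bigl(t^{\nu_j}\tilde P_j\bigl(\tfrac\eta t,\tfrac{y'}t,\tfrac{wQ(x,t)}t\bigr)\Bigr)_{0\le j\le c}\Bigr).
\]
This is polynomial in $t$. The last $c+1$ components of $f_0$ are the leading forms, evaluated at $(\eta,y',wQ(x,0))$. So $f_0$ is a finite mono-germ of corank one.

The fibres of $f_t$ have length at most $\nu_0$. For $t\ne0$, the divided differences of orders less than $\nu_0$ are jointly submersive in the variables $\lambda$. Hence $f_t$ is stable by Theorem \ref{thm:MM}.

To bound $\Inst(f_0)$, fix $u$ and consider the map of $(\eta,y')$ given by $y'$ and the leading forms. On a line where $(y',u)$ is constant and non-zero, forms of degree $\nu_j$ restrict to arbitrary polynomials in $\eta$ of degree at most $\nu_j$. By Sard's theorem and Theorem \ref{thm:MM}, the map is stable for $u=1$, hence by homogeneity for all $u\ne0$, and it is stable over $y'\ne0$ for $u=0$. On the $\eta$-axis it is an injective immersion away from $0$, because the $\nu_j$ are coprime. So $\Inst(f_0)$ is contained in the image of $\{\eta=0,\ y'=0,\ wQ(x,0)=0\}$, which again has codimension $l+1$ in the source.

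For $t\ne0$, rescale $\eta,y',w$ by $t$, and the last target coordinates by $t^{\nu_j}$. These last coordinates become $y_1=\tilde P_0$ and $z=(\tilde P_1,\dots,\tilde P_c)$, evaluated at $u=wQ(x,t)$. On the Milnor ball we have $|x|,|\lambda|\le1$ and $|w|\le1/|t|$. Let $\Omega$ be the region
\[
|y|+|u|\le\theta,\qquad|z|\le\theta',\qquad\text{where } |t|\ll\theta\ll\theta'\ll1 .
\]
The map $(\eta,y',u)\mapsto(y,u,z)$ is proper, uniformly in the bounded parameters $(x,\lambda,t)$. By (b), (c) and the implicit function theorem, the preimage of $\Omega$ consists of $r$ disjoint sheets. Each is a graph $z=G'_i$ which stays away from $|z|=\theta'$, and
\[
G'_i-G_i=O\bigl((|t|+|y|+|u|)^M\bigr)
\]
uniformly in $x$ and $\lambda$.

Since $M>M_0$, Proposition \ref{prop:model}(ii) shows that the sheets through any point of $Z_t\cap\Omega$ span a simplex of $K$. Where $|y|+|u|=\theta$, at most $m'$ sheets meet. Indeed, by \eqref{eq:gp} and homogeneity, any $m'+1$ of the points $a_i(y)+uv_i$ then have diameter at least a constant times $\theta^D$, while the $G'_i$ differ from these points by $O(|t|+\theta^M)$.

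Consequently there is a continuous map
\[
R\longrightarrow K/K^{(m'-1)},
\]
where $K^{(m'-1)}$ is the $(m'-1)$-skeleton. It pushes measures forward to the set of sheets over $\Omega$, and it is constant elsewhere. As before we get a map $R_C\to R$, by sending $p\in C_{\{i\}}$ to the point with rescaled coordinates $(\eta,y',x,w,\lambda)=(i,0,t\chi(p),0,0)$. The composite of the two maps is the equivalence $R_C\to K$ followed by the quotient map. As $K_0$ is $(m'-1)$-connected, the retraction $K\to K_0$ factors through $K/K^{(m'-1)}$ up to homotopy. Hence $K_0$ is a homotopy retract of $R\simeq Z_t$. This proves (ii).\qed

\begin{thebibliography}{99}

\bibitem{Gor} V. Goryunov, \emph{Semi-simplicial resolutions and homology of images and discriminants of mappings}, Proc. London Math. Soc. \textbf{70} (1995), 363--385.

\bibitem{GM} V. Goryunov and D. Mond, \emph{Vanishing cohomology of singularities of mappings}, Compositio Math. \textbf{89} (1993), 45--80.

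\bibitem{Gro} M. Gromov, \emph{Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc. \textbf{2} (1989), 851--897.

\bibitem{HL} H. Hamm and L\^e D. T., \emph{Rectified homotopical depth and Grothendieck conjectures}, The Grothendieck Festschrift II, Birkh\"auser, 1990, 311--351.

\bibitem{Har} R. Hardt, \emph{Triangulation of subanalytic sets and proper light subanalytic maps}, Invent. Math. \textbf{38} (1977), 207--217.

\bibitem{Hat} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{Hou97} K. Houston, \emph{Local topology of images of finite complex analytic maps}, Topology \textbf{36} (1997), 1077--1121.

\bibitem{Hou08} K. Houston, \emph{Homotopy type of disentanglements of multi-germs}, arXiv:0807.3662.

\bibitem{Hou10} K. Houston, \emph{Stratification of unfoldings of corank 1 singularities}, Q. J. Math. \textbf{61} (2010); arXiv:0807.0312.

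\bibitem{IN} M. Ishikawa and T.-T. Nguyen, \emph{Homogeneous Milnor fibers and Kato--Matsumoto bounds via simplicial multiwedges}, arXiv:2609.11396.

\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem{KM} M. Kato and Y. Matsumoto, \emph{On the connectivity of the Milnor fiber of a holomorphic function at a critical point}, Manifolds---Tokyo 1973, Univ. Tokyo Press, 1975, 131--136.

\bibitem{Le} L\^e D. T., \emph{Some remarks on relative monodromy}, Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 397--403.

\bibitem{LNS} L\^e D. T., J. J. Nu\~no-Ballesteros and J. Seade, \emph{On the topology of complex map-germs and a general L\^e-Greuel formula}, arXiv:2510.15825.

\bibitem{LPZ} Y. Liu, G. Pe\~nafort Sanchis and M. Zach, \emph{Cohomological connectivity of perturbations of map-germs}, arXiv:2103.14685.

\bibitem{MM} W. L. Marar and D. Mond, \emph{Multiple point schemes for corank 1 maps}, J. London Math. Soc. \textbf{39} (1989), 553--567.

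\bibitem{Mond} D. Mond, \emph{Vanishing cycles for analytic maps}, Lecture Notes in Math. 1462, Springer, 1991, 221--234.

\bibitem{MN} D. Mond and J. J. Nu\~no-Ballesteros, \emph{Singularities of mappings}, Springer, 2020.

\bibitem{Mos} J. Mostovoy, \emph{Spaces of rational maps and the Stone--Weierstrass theorem}, Topology \textbf{45} (2006), 281--293.

\bibitem{Oka} M. Oka, \emph{On the homotopy types of hypersurfaces defined by weighted homogeneous polynomials}, Topology \textbf{12} (1973), 19--32.

\bibitem{PZ} G. Pe\~nafort Sanchis and M. Zach, \emph{Kato-Matsumoto-type results for disentanglements}, arXiv:1807.07183.

\bibitem{Sch} J. Sch\"urmann, \emph{Topology of singular spaces and constructible sheaves}, Birkh\"auser, 2003.

\bibitem{Sma} S. Smale, \emph{A Vietoris mapping theorem for homotopy}, Proc. Amer. Math. Soc. \textbf{8} (1957), 604--610.

\bibitem{Suciu} A. I. Suciu, \emph{Highly connected non-formal Milnor fibers via polyhedral products}, arXiv:2605.09254.

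\bibitem{Tib} M. Tib\u ar, \emph{The vanishing neighbourhood of non-isolated singularities}, Israel J. Math. \textbf{157} (2007); arXiv:math/0411572.

\bibitem{Vas} V. A. Vassiliev, \emph{Complements of discriminants of smooth maps: topology and applications}, Amer. Math. Soc., 1992.

\bibitem{Wall} C. T. C. Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. \textbf{81} (1965), 56--69.

\end{thebibliography}
\end{document}
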